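\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\backslash}
\newcommand{\G}{\mathbb{G}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\olc}{\mathrm{olc}}
\newcommand{\olh}{\mathrm{olh}}
\newcommand{\nl}{\mathrm{nl}}

\title{Edge types and topological Tutte polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huggett and Moffatt found a universal deletion-contraction invariant for each of four classes of embedded graphs. We give a short proof of their theorem. We attach three integers to each set of edges and show that the type of an edge is a pair of increments of this triple. A single rescaling then turns a recursion with constant coefficients into theirs. Existence, the state sum and universality follow for all four classes, orientable or not.
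\end{abstract}

\section{Introduction}

\subsection{Overview}

In \cite{HM}, S.~Huggett and I.~Moffatt constructed Tutte polynomials for graphs embedded, cellularly or not, in surfaces or in pseudo-surfaces. The polynomials of B.~Bollob\'as and O.~Riordan \cite{BR} and of V.~Krushkal \cite{Kr} can be recovered from them. The construction rests on a recursion
\[U(\G)=a_i\,U(\G\ba e)+b_j\,U(\G/e)\]
for coloured ribbon graphs, in which $i$ and $j$ each take one of five values, depending on the edge $e$. The main theorem of \cite{HM} says that this recursion has a unique solution, and gives the solution as a state sum.

The original proof \cite[Section~6]{HM} begins by describing the five values of $i$ and the five values of $j$ through loops, dual-loops and bridges in three associated graphs. It uses these descriptions to work out how four rank functions and three further parameters change under each operation. It then verifies the recursion in ten cases.

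Our purpose is to prove the same theorem without these steps. We use one function $c$ from sets of edges to $\mathbb{Z}^3$, which passes to minors by a rule that is the same for every edge. The only case check is made on the five graphs with one edge. The descriptions by loops and bridges play no part in the argument, and we recover them afterwards. Earlier work is discussed in Section~\ref{s.lit}.

The rest of this section explains the idea for abstract graphs. Section~\ref{s.rg} fixes the definitions, Section~\ref{s.main} states the theorem, and Section~\ref{s.fam} passes to the other three classes. The proof is in Section~\ref{s.proofs}, and uses no result of \cite{HM}.

We write $A^c$ for the complement of a set of edges $A$, and $e$ for $\{e\}$. For an abstract graph $G=(V,E)$, we let $k_G(A)$ be the number of components of $(V,A)$, and put $k(G):=k_G(E)$ and $r_G(A):=|V|-k_G(A)$. Statement numbers for \cite{HM} are those of its arXiv version.

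\subsection{A review of the classical case}

Whether or not $e$ is a loop or a bridge,
\begin{equation}\label{e.k}
k_{G\ba e}(A)=k_G(A),\qquad k_{G/e}(A)=k_G(A\cup e)\qquad(A\subseteq e^c).
\end{equation}
So the dichromatic polynomial $Z(G)=\sum_A a^{|A^c|}b^{|A|}t^{k_G(A)}$ satisfies $Z(G)=aZ(G\ba e)+bZ(G/e)$ for every edge (see \cite[Section~4.3]{So}). Now multiply $Z(G)$ by $p^{k_G(E)}q^{-k_G(\emptyset)}$. The two coefficients become
\[a\,p^{k_G(E)-k_G(e^c)}\qquad\text{and}\qquad b\,q^{k_G(e)-k_G(\emptyset)}.\]
The first exponent detects bridges and the second detects loops. Thus the cases in the recursion for the Tutte polynomial come from a rescaling. We shall see that the same holds for coloured ribbon graphs once $k_G$ is replaced by $c$.

\section{Coloured ribbon graphs and their minors}\label{s.rg}

The objects and operations here are those of \cite[Section~2]{HM}.

\subsection{Ribbon graphs}

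A \emph{ribbon graph} $\G=(V,E)$ is a surface with boundary built from disjoint discs, its \emph{vertices}, by attaching disjoint bands, its \emph{edges}. A band has two \emph{ends}, glued to arcs on the boundaries of vertices, and two free \emph{sides}. We write $f_\G(A)$ for the number of boundary components of the spanning ribbon subgraph $(V,A)$.

Let $\bar e$ be the union of an edge $e$ and the vertices it meets. This is a disc, an annulus or a M\"obius band, and accordingly $e$ is a \emph{non-loop}, an \emph{orientable loop} or a \emph{non-orientable loop}. To form $\G\ba e$, remove the band $e$. To form $\G/e$, replace $\bar e$ by new vertices, one bounded by each boundary curve of $\bar e$, leaving the other edges attached along the same arcs. This replacement changes no boundary curve, whichever of the other edges are present. Hence
\begin{equation}\label{e.f}
f_{\G\ba e}(A)=f_\G(A),\qquad f_{\G/e}(A)=f_\G(A\cup e)\qquad(A\subseteq e^c).
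\end{equation}

Capping each boundary component of $\G$ with a disc gives a closed surface. The caps and the edges form the \emph{dual} ribbon graph $\G^*$. An edge is an orientable or non-orientable \emph{doop} if it is a loop of that kind in $\G^*$.

\subsection{Colourings}

A \emph{coloured ribbon graph} is a ribbon graph with a partition $\V$ of its vertices and a partition $\B$ of its boundary components into \emph{colour classes}. Minors are coloured as follows.
\begin{itemize}
\item In $\G/e$, the vertex classes at the two ends of $e$ are merged, if they differ, and the new vertices replace the old ones in this class. The boundary colouring is unchanged.
\item In $\G\ba e$, the boundary classes at the two sides of $e$ are merged, if they differ, and the new boundary components replace the old ones in this class. The vertex colouring is unchanged.
\end{itemize}
We keep the letters $\V$ and $\B$ for the colourings of a minor.

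There are two associated abstract graphs with edge set $E$. The vertices of $\G/\V$ are the vertex classes, and each edge joins the classes at its ends. The vertices of $\G^*/\B$ are the boundary classes, and each edge joins the classes at its sides.

\section{Constructing the universal invariant}\label{s.main}

\subsection{Edge types}

If isolated vertices are ignored, a coloured ribbon graph with a single edge $e$ is of one of the five \emph{kinds} in Table~\ref{t.kinds}. The last column assigns a vector to each kind, whose meaning is given in Lemma~\ref{l.type}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||l|l|c|}\hline
kind $i$ & $\bar e$ & colours & $d_i$\\ \hline\hline
$\bs$ & disc & the two vertices differ & $(-1,0,-1)$\\
$\bp$ & disc & the two vertices agree & $(0,0,-1)$\\
$\olc$ & annulus & the two boundary components differ & $(0,1,1)$\\
$\olh$ & annulus & the two boundary components agree & $(0,0,1)$\\
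$\nl$ & M\"obius band & & $(0,0,0)$\\ \hline
\end{tabular}
\caption{The five kinds of coloured ribbon graph with one edge.}
\label{t.kinds}
\end{table}

\begin{definition}
An edge $e$ of $\G$ has \emph{type} $(i,j)$ if $\G/e^c$ is of kind $i$ and $\G\ba e^c$ is of kind $j$.
\end{definition}

\subsection{The main theorem}

Let
\[R:=\mathbb{Z}[\alpha,\beta,\gamma,a_\bs,a_\bp^{1/2},a_\olc,a_\olh^{1/2},b_\bs,b_\bp^{1/2},b_\olc,b_\olh^{1/2}],\]
and put $a_\nl:=a_\bp^{1/2}a_\olh^{1/2}$ and $b_\nl:=b_\bp^{1/2}b_\olh^{1/2}$. We calculate in the larger ring in which the variables may have any rational exponents. For $A\subseteq E$, let $\rho(A):=\frac12(|A|+|V|-f_\G(A))$. By Euler's formula, this is the rank of $(V,A)$ plus half its Euler genus. Set
\begin{align*}
r_1(A)&:=r_{\G/\V}(A), & r_3(A)&:=r_{\G^*/\B}(E)-r_{\G^*/\B}(A^c),\\
r_2(A)&:=\rho(A)-r_1(A), & r_4(A)&:=|A|-\rho(A)-r_3(A).
\end{align*}

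\begin{theorem}[{\cite[Theorems~24, 26 and~29]{HM}}]\label{t.main}
On any minor-closed class of coloured ribbon graphs there is exactly one $R$-valued function $U$ such that
\begin{equation}\label{e.rec}
U(\G)=a_i\,U(\G\ba e)+b_j\,U(\G/e)\qquad\text{for every edge $e$ of type $(i,j)$,}
\end{equation}
and $U(\G)=\alpha^n\beta^m\gamma^v$ whenever $\G$ has no edges, $n$ vertex classes, $m$ boundary classes and $v$ vertices. It is given by
\begin{multline}\label{e.sum}
U(\G)=\alpha^{k(\G/\V)}\beta^{k(\G^*/\B)}\gamma^{|V|}
(\alpha a_\bs)^{r_1(E)}a_\bp^{r_2(E)}a_\olc^{r_3(E)}a_\olh^{r_4(E)}\\
\times\sum_{A\subseteq E}
\Big(\frac{b_\bs}{\alpha\gamma a_\bs}\Big)^{r_1(A)}
\Big(\frac{b_\bp}{\gamma a_\bp}\Big)^{r_2(A)}
\Big(\frac{\beta\gamma b_\olc}{a_\olc}\Big)^{r_3(A)}
\Big(\frac{\gamma b_\olh}{a_\olh}\Big)^{r_4(A)}.
\end{multline}
\end{theorem}

The proof, in Section~\ref{s.proofs}, goes through a different formula for $U$. Define
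\[c(A)=c_\G(A):=\big(k_{\G/\V}(A),\;k_{\G^*/\B}(A^c),\;f_\G(A)\big).\]
We multiply and divide triples of monomials entry by entry, and write $(t_1,t_2,t_3)^{(l,m,n)}$ for $t_1^lt_2^mt_3^n$. Let
\[s:=(\alpha,\beta,\gamma),\qquad
p:=\Big(\frac{a_\bp}{a_\bs},\frac{a_\olc}{a_\olh},\frac{a_\olh}{a_\nl}\Big),\qquad
q:=\Big(\frac{b_\bp}{b_\bs},\frac{b_\olc}{b_\olh},\frac{b_\olh}{b_\nl}\Big).\]
Since $a_\nl^2=a_\bp a_\olh$ and $b_\nl^2=b_\bp b_\olh$, every row of Table~\ref{t.kinds} satisfies
\begin{equation}\label{e.pq}
a_i=a_\nl\,p^{d_i}\qquad\text{and}\qquad b_i=b_\nl\,q^{d_i}.
\end{equation}
The formula is $U(\G)=N(\G)Z(\G)$, where
\begin{equation}\label{e.NZ}
N(\G):=p^{c(E)}q^{-c(\emptyset)},\qquad
Z(\G):=\sum_{A\subseteq E}a_\nl^{|A^c|}\,b_\nl^{|A|}\,(sq/p)^{c(A)}.
\end{equation}

\begin{remark}
Up to scaling, the only affine relation among the five vectors $d_i$ is $2d_\nl=d_\bp+d_\olh$. This accounts for the square roots: $a_\nl^2=a_\bp a_\olh$ is exactly the condition for five invertible coefficients $a_i$ to have the form \eqref{e.pq} for some $p$.
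\end{remark}

The \emph{Tutte polynomial} of a coloured ribbon graph is defined in \cite{HM} as
\[T_{ps}(\G;w,x,y,z):=\sum_{A\subseteq E}w^{r_1(E)-r_1(A)}x^{r_2(E)-r_2(A)}y^{r_3(A)}z^{r_4(A)}.\]

\begin{corollary}[{Universality, \cite[Theorem~29]{HM}}]\label{c.univ}
The function of Theorem~\ref{t.main} satisfies
\begin{multline*}
U(\G)=\alpha^{k(\G/\V)}\beta^{k(\G^*/\B)}\gamma^{|V|-\rho(E)}
b_\bs^{r_1(E)}b_\bp^{r_2(E)}a_\olc^{r_3(E)}a_\olh^{r_4(E)}\\
\times T_{ps}\Big(\G;\frac{\alpha\gamma a_\bs}{b_\bs},\frac{\gamma a_\bp}{b_\bp},
\frac{\beta\gamma b_\olc}{a_\olc},\frac{\gamma b_\olh}{a_\olh}\Big).
\end{multline*}
\end{corollary}
\begin{proof}
Call the four arguments $w,x,y,z$. The sum in \eqref{e.sum} is $w^{-r_1(E)}x^{-r_2(E)}T_{ps}(\G;w,x,y,z)$, and $r_1+r_2=\rho$.
\end{proof}

The coefficients in \eqref{e.rec} can also be described by loops, doops and bridges. We prove this last of all, since nothing else depends on it.

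\begin{theorem}[{Deletion-contraction relations, \cite[Theorem~27]{HM}}]\label{t.cases}
The indices $i$ and $j$ in \eqref{e.rec} are determined by the following properties of $e$.
\begin{center}\upshape\small
\begin{tabular}{|c||l|l|}\hline
 & $i$ has this value when $e$ is & $j$ has this value when $e$ is\\ \hline\hline
$\bs$ & an orientable doop, a bridge of $\G/\V$ & a non-loop, not a loop of $\G/\V$\\
$\bp$ & an orientable doop, not a bridge of $\G/\V$ & a non-loop, a loop of $\G/\V$\\
$\olc$ & not a doop, not a loop of $\G^*/\B$ & an orientable loop, a bridge of $\G^*/\B$\\
$\olh$ & not a doop, a loop of $\G^*/\B$ & an orientable loop, not a bridge of $\G^*/\B$\\
$\nl$ & a non-orientable doop & a non-orientable loop\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\section{The rest of the family}\label{s.fam}

\subsection{The other three classes}

Coloured ribbon graphs model graphs in pseudo-surfaces. The other three classes in \cite{HM} arise by forgetting one or both colourings, which commutes with deletion and contraction.

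Forgetting $\V$ identifies the kinds $\bs$ and $\bp$. The recursion and initial values for the resulting class are those of Theorem~\ref{t.main} with
\begin{equation}\label{e.noV}
\alpha=1,\qquad a_\bs=a_\bp,\qquad b_\bs=b_\bp.
\end{equation}
The first entries of $s$, $p$ and $q$ are then $1$. As $\V$ enters \eqref{e.NZ} only through the first entry of $c$, the function $U=NZ$ no longer depends on $\V$. It therefore solves the recursion for boundary coloured ribbon graphs. In the same way, forgetting $\B$ identifies $\olc$ and $\olh$, and the substitution
\begin{equation}\label{e.noB}
\beta=1,\qquad a_\olc=a_\olh,\qquad b_\olc=b_\olh
\end{equation}
makes the second entries of $s$, $p$ and $q$ equal to $1$, so that $U$ does not depend on $\B$. The two substitutions may be made together. In each case the solution is unique on any minor-closed class, by induction on the number of edges.

Thus Theorem~\ref{t.main} and Corollary~\ref{c.univ} hold for these classes after the substitutions below. This gives their universality theorems \cite[Theorems~33, 36 and~39]{HM}.\footnote{In \cite[Theorem~33]{HM} the first argument of $T_{cs}$ is printed as its reciprocal, as a single non-loop edge shows.}
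\begin{center}
\begin{tabular}{|l|c|l|}\hline
class & substitution & Tutte polynomial\\ \hline\hline
boundary coloured ribbon graphs & \eqref{e.noV} & $T_s(\G;x,y,z)=T_{ps}(\G;x,x,y,z)$\\
vertex coloured ribbon graphs & \eqref{e.noB} & $T_{cps}(\G;w,x,y)=T_{ps}(\G;w,x,y,y)$\\
ribbon graphs & both & $T_{cs}(\G;x,y)=T_{ps}(\G;x,x,y,y)$\\ \hline
\end{tabular}
\end{center}

\subsection{Relating to proofs in the literature}\label{s.lit}

Working with a recursion that has no cases is an old idea. The closest use of it is by Moffatt \cite{Mo}, who reaches the Tutte polynomial of an uncoloured ribbon graph from the sum $\sum_A u^{|A|}v^{f_\G(A)}$. Moffatt and M.~Thompson \cite{MT2} define a transition polynomial for coloured ribbon graphs, in the language of packaged arrow presentations, and relate it to the Krushkal polynomial. Our $Z$ is a polynomial of this sort, and we claim no novelty for it or for its recursion. Likewise, the four graph identities in the proof of Lemma~\ref{l.minor} are already used in \cite[Section~6]{HM}. In \cite{MT1}, Moffatt and Thompson prove deletion-contraction and universality theorems for a finer polynomial, for orientable ribbon graphs only.

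The case $\alpha=\beta=\gamma=1$ of $U$ comes from the Hopf algebras of T.~Krajewski, Moffatt and A.~Tanasa \cite{KMT}, and has a counterpart for the delta-matroid perspectives of Moffatt and B.~Smith \cite{MS}. C.~Dupont, A.~Fink and L.~Moci \cite{DFM} develop a general theory of Tutte characters, which are built from weights called norms. The summand \eqref{e.term} below has the shape of such a character. Those theories supply a recursion once the weights are known to be compatible with minors, and that has to be established for each class of objects.

What we add is Lemma~\ref{l.type} together with \eqref{e.pq}. They show that each coefficient in \eqref{e.rec} is a constant times a ratio of two values of $N$. Compatibility is then automatic, and all the variables are handled at once. No Hopf algebra, delta-matroid or case analysis of rank functions is needed.

\section{Proofs for Section~\ref{s.main}}\label{s.proofs}

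\begin{lemma}\label{l.minor}
For every edge $e$ and every $A\subseteq e^c$,
\[c_{\G\ba e}(A)=c_\G(A)\qquad\text{and}\qquad c_{\G/e}(A)=c_\G(A\cup e).\]
\end{lemma}
\begin{proof}
For the third entry this is \eqref{e.f}. Contracting $e$ merges the classes at its ends, and deleting $e$ merges the classes at its sides. Apart from this merger no class is created or lost, and every end and every side of every other edge stays in its class. Hence
\begin{align*}
(\G\ba e)/\V&=(\G/\V)\ba e, & (\G\ba e)^*/\B&=(\G^*/\B)/e,\\
(\G/e)/\V&=(\G/\V)/e, & (\G/e)^*/\B&=(\G^*/\B)\ba e.
\end{align*}
Now apply \eqref{e.k}, to the set $A$ for the first entry and to the set $e^c\ba A$ for the second.
\end{proof}

\begin{lemma}\label{l.type}
If $e$ has type $(i,j)$, then $c(E)-c(e^c)=d_i$ and $c(e)-c(\emptyset)=d_j$.
\end{lemma}
\begin{proof}
Let $\h$ be a coloured ribbon graph whose only edge is $e$, possibly with isolated vertices, and consider $c_\h(e)-c_\h(\emptyset)$. Its first entry is $-1$ if the ends of $e$ have different colours, and $0$ otherwise. Its second is $1$ if the sides of $e$ have different colours, and $0$ otherwise. Its third is $1-2$, $2-1$ or $1-1$ according as $\bar e$ is a disc, an annulus or a M\"obius band. So it is the vector that Table~\ref{t.kinds} assigns to the kind of $\h$.

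By repeated use of Lemma~\ref{l.minor}, this vector is $c_\G(E)-c_\G(e^c)$ for $\h=\G/e^c$, and $c_\G(e)-c_\G(\emptyset)$ for $\h=\G\ba e^c$. (The five vectors are distinct, so this also shows that the type does not depend on the order in which the other edges are removed.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We show that the product $NZ$ from \eqref{e.NZ} has the required properties. If $\G$ has no edges, then $c(\emptyset)=(n,m,v)$ and $N(\G)Z(\G)=s^{c(\emptyset)}=\alpha^n\beta^m\gamma^v$.

Let $e$ be an edge of type $(i,j)$. Separating the sets $A$ that omit $e$ from those that contain it, Lemma~\ref{l.minor} gives
\[Z(\G)=a_\nl\,Z(\G\ba e)+b_\nl\,Z(\G/e).\]
It also gives $N(\G\ba e)=p^{c(e^c)}q^{-c(\emptyset)}$ and $N(\G/e)=p^{c(E)}q^{-c(e)}$. So by Lemma~\ref{l.type},
\[N(\G)=p^{d_i}N(\G\ba e)=q^{d_j}N(\G/e).\]
Multiplying the two displays and using \eqref{e.pq}, we see that $NZ$ satisfies \eqref{e.rec}. By induction on the number of edges, $NZ$ takes values in $R$ and is the only solution.

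It remains to write $NZ$ in the form \eqref{e.sum}. Abbreviate $r_l(A)$ to $r_l$. The definitions give $|A|=r_1+r_2+r_3+r_4$ and
\[c(A)-c(\emptyset)=\big(-r_1,\;r_3,\;|A|-2\rho(A)\big)=r_1d_\bs+r_2d_\bp+r_3d_\olc+r_4d_\olh.\]
Together with \eqref{e.pq}, these yield
\begin{align*}
P(A)&:=a_\nl^{|A|}\,p^{c(A)-c(\emptyset)}=a_\bs^{r_1}a_\bp^{r_2}a_\olc^{r_3}a_\olh^{r_4},\\
Q(A)&:=b_\nl^{|A|}\,q^{c(A)-c(\emptyset)}=b_\bs^{r_1}b_\bp^{r_2}b_\olc^{r_3}b_\olh^{r_4},\\
s^{c(A)}&\phantom{:}=s^{c(\emptyset)}(\alpha\gamma)^{-r_1}\gamma^{-r_2}(\beta\gamma)^{r_3}\gamma^{r_4}.
\end{align*}
The term of $N(\G)Z(\G)$ indexed by $A$ is
\begin{equation}\label{e.term}
\frac{P(E)}{P(A)}\,Q(A)\,s^{c(A)}.
\end{equation}
Since $s^{c(\emptyset)}=\alpha^{k(\G/\V)+r_1(E)}\beta^{k(\G^*/\B)}\gamma^{|V|}$, this is the term of \eqref{e.sum} indexed by $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cases}]
We read off the entries of the two vectors in Lemma~\ref{l.type}. In $d_j=c(e)-c(\emptyset)$, the first entry is non-zero exactly when $e$ is not a loop of $\G/\V$, and the second exactly when $e$ is a bridge of $\G^*/\B$. The third is $-1$, $1$ or $0$ according as $e$ is a non-loop, an orientable loop or a non-orientable loop.

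In $d_i=c(E)-c(e^c)$, the first entry is non-zero exactly when $e$ is a bridge of $\G/\V$, and the second exactly when $e$ is not a loop of $\G^*/\B$. For the third, note that $f_\G(A)=f_{\G^*}(A^c)$, because the two spanning ribbon subgraphs are complementary pieces of the capped surface and so have the same boundary. The third entry is therefore $f_{\G^*}(\emptyset)-f_{\G^*}(e)$. This is $1$, $-1$ or $0$ according as $e$ is not a doop, an orientable doop or a non-orientable doop. Comparison with Table~\ref{t.kinds} completes the proof.
\end{proof}

\end{document}
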